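\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Heis}{\mathcal{H}}
\newcommand{\wti}{\widetilde}
\newcommand{\what}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Epimorphisms of 3-manifold groups and ranks of finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

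\begin{abstract}
Let $N$ be an aspherical compact orientable 3-manifold with empty or toroidal boundary, other than three elementary exceptions. We show that there is an $\eps>0$ such that an epimorphism $\pi_1(M)\to\pi_1(N)$ from a 3-manifold group is an isomorphism as soon as the ranks of the induced covers of $M$ exceed $1+\eps$ times the Heegaard genera of the finite covers of $N$ by at most a constant. In particular two rigidity theorems of Boileau and Friedl hold for all closed aspherical graph manifolds, which answers their question. The main tool is an isoperimetric lower bound for the rank of a 3-manifold group.
\end{abstract}

\keywords{3-manifolds, rank, Heegaard genus, graph manifolds}
\subjclass[2020]{57K30, 57M10, 20F65}
\maketitle

\section{Introduction}

Let $\varphi\colon\pi_1(M)\to\pi_1(N)$ be an epimorphism between 3-manifold groups. (Our 3-manifolds are compact, connected and orientable unless we say otherwise.) Each finite cover $\wti N$ of $N$ determines an \emph{induced cover} $\wti M$ of $M$, whose fundamental group is $\varphi^{-1}(\pi_1(\wti N))$. We call $\wti N$ \emph{subregular} if it is obtained from $N$ by a finite sequence of regular covers. We write $\rk(M)$ for the least number of generators of $\pi_1(M)$, and $h(M)$ for the least number of 1-handles in a handle decomposition of $M$ with a single 0-handle. Thus $\rk(M)\le h(M)$, and for closed $M$ the number $h(M)$ is the Heegaard genus. A map is \emph{proper} if it takes boundary to boundary.

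How well do the sizes of the induced covers detect the kernel of $\varphi$? Our starting point is the following result of M.~Boileau and S.~Friedl \cite[Theorems~1.2 and~1.3]{BF16}.

\begin{theorem}\label{thm:bf}
Let $M$ and $N$ be aspherical 3-manifolds with empty or toroidal boundary, and let $f\colon M\to N$ be a proper map such that $f_*$ is onto. Assume that $\rk(\wti M)=\rk(\wti N)$ for all finite subregular covers $\wti N$, or that $h(\wti M)\le h(\wti N)$ for all of them. If $N$ is not a closed graph manifold, then $f$ is homotopic to a homeomorphism.
\end{theorem}

Their proof applies whenever $N$ is virtually fibered, and they leave open what happens otherwise. The open case includes all closed $\wti{\mathrm{SL}}_2$-manifolds and the graph manifolds of \cite{LW93} that do not virtually fiber.

Each of the two hypotheses in Theorem~\ref{thm:bf} gives $\rk(\wti M)\le h(\wti N)$. For $\eps>0$ we consider the following weaker condition.
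\begin{enumerate}
\item[$(*_\eps)$] There is a constant $C$ such that every finite subregular cover $\wti N$ of $N$ satisfies
\[ \rk(\wti M)\,\le\,(1+\eps)\,h(\wti N)+C.\]
\end{enumerate}

\begin{theorem}\label{mainthm}
Let $N$ be an aspherical 3-manifold with empty or toroidal boundary, other than $S^1\times D^2$, $T^2\times I$ and the twisted $I$-bundle over the Klein bottle. There is an $\eps>0$, depending only on $N$, such that for every 3-manifold $M$, every epimorphism $\pi_1(M)\to\pi_1(N)$ satisfying $(*_\eps)$ is an isomorphism.
\end{theorem}

\begin{corollary}\label{cor}
Theorem~\ref{thm:bf} holds without the assumption that $N$ is not a closed graph manifold.
\end{corollary}

\begin{remark}\mbox{}
\begin{enumerate}
\item Theorem~\ref{mainthm} assumes nothing about $M$ and nothing about peripheral subgroups.
\item The number $\eps$ has to depend on $N$, the three exceptions are necessary, and neither asphericity nor the condition on $\partial N$ can be dropped. See Section~\ref{sec:examples}. We do not know whether \emph{equality} of ranks forces injectivity for an arbitrary 3-manifold $N$.
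\item Other rigidity results for maps between 3-manifold groups use profinite completions \cite{BF17}, and the behavior of the Thurston norm under epimorphisms is studied in \cite{SP26}. We are not aware of earlier progress on the question left open in \cite{BF16}.
\end{enumerate}
\end{remark}

For virtually fibered $N$ we refine the argument of \cite{BF16}. For a closed graph manifold we replace the fibration by a virtual homomorphism to the Heisenberg group which sends Seifert fibers to the center. (A similar construction with target $\wti{\mathrm{SL}}_2$ appears in \cite{DW09}.) This gives covers of degree $n^4$ and Heegaard genus $O(n^2)$. The difficulty is that the kernel of $\varphi$ can be invisible in the homology of all induced covers. We therefore prove a lower bound for the rank in terms of an isoperimetric constant, Theorem~\ref{thm:iso}. It shows that the induced covers have rank at least of order $n^3$ if a hyperbolic piece of $M$ has non-abelian image in the Heisenberg group.

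Bounds of this kind for the Heegaard genus are due to M.~Lackenby \cite{La06}. Our proof for the rank uses folds \cite{St83,BeF91}, a tool applied to rank problems by R.~Weidmann \cite{We02}. After each fold we pass to an $L^2$-closure. This notion is due to A.~Jaikin-Zapirain \cite{Ja24}, who proved that $L^2$-closures exist in free groups. We need a version for surface groups, which we prove by a different argument.

Section~\ref{sec:fibered} treats virtually fibered manifolds. Section~\ref{sec:rank} contains the lower bound for the rank. In Section~\ref{sec:graph} we deal with graph manifolds and finish the proofs of Theorem~\ref{mainthm} and Corollary~\ref{cor}. Section~\ref{sec:examples} contains examples. The letter $c$ denotes positive constants that do not depend on the cover under discussion and may change from line to line.

\section{Fibered manifolds and $\pi_1$-epimorphisms}\label{sec:fibered}

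\subsection{Preliminaries}
Replacing $N$ by a finite regular cover and $M$ by the induced cover preserves $(*_\eps)$ and does not change $\ker(\varphi)$. We will do so freely. By \cite[Lemma~3.1]{BF16}, a 3-manifold $X$ that fibers with connected fiber $F$ satisfies
\begin{equation}\label{eq:h}
h(X)\,\le\, b_1(F)+1.
\end{equation}
Recall also that a cover of $X$ of degree $d$ has rank at most $d\rk(X)$.

\begin{lemma}\label{lem:reduce}
Suppose that $\varphi$ satisfies $(*_\eps)$, that $\pi_1(N)$ is not virtually cyclic, and that $N$ has subregular covers $N_i$ of degrees $d_i\to\infty$ with $h(N_i)/d_i\to0$. Then $\pi_1(M)$ is the fundamental group of an aspherical 3-manifold with empty or toroidal boundary.
\end{lemma}

\begin{proof}
Let $G=\pi_1(M)$. The induced covers satisfy $\rk(M_i)\ge d_i\,b_1^{(2)}(G)$, so $b_1^{(2)}(G)=0$. As $G$ is not virtually cyclic, it is not a non-trivial free product. Hence it is the group of an aspherical 3-manifold $M'$. By \cite{LL95} we have $-\chi(M')=b_1^{(2)}(G)=0$, so $\partial M'$ consists of tori.
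\end{proof}

\subsection{Proof of Theorem~\ref{mainthm} in the virtually fibered case}

\begin{proposition}\label{prop:fibered}
Theorem~\ref{mainthm} holds if $N$ is virtually fibered.
\end{proposition}

\begin{proof}
We may assume that $N$ fibers with connected fiber $F$ and class $\phi$. By our assumptions on $N$, the surface $F$ is not a sphere, a disk or an annulus. Put $\eps=1/(|\chi(F)|+1)$, and suppose that $\varphi$ satisfies $(*_\eps)$ but is not injective.

By \eqref{eq:h}, $h$ is bounded on the cyclic covers of $N$ dual to $\phi$. So Lemma~\ref{lem:reduce} lets us assume that $M$ is aspherical with empty or toroidal boundary. The induced cyclic covers of $M$ have bounded rank. By \cite[Theorem~1.1]{DFV14} this means that $\phi\circ\varphi$ is a fibered class. Let $E$ be its fiber. Then $\pi_1(E)\to\pi_1(F)$ is onto and not injective.

We claim that $|\chi(E)|\ge|\chi(F)|+1$. If both surfaces are closed, or both have boundary, this follows from the Hopf property. If only $F$ is closed, it follows from $b_1(E)\ge b_1(F)$. If only $E$ is closed, say of genus $g$, then $2\le b_1(F)\le g$, since a free quotient of $\pi_1(E)$ has rank at most $g$. Then $|\chi(F)|\le g-1<2g-2$.

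Choose a characteristic subgroup of $\pi_1(F)$ of large finite index $d$, with corresponding covers $F'$ and $E'$. Choose $t\in\pi_1(M)$ with $\phi(\varphi(t))=1$. For suitable $n\ge1$ the subgroup $\la\pi_1(F'),\varphi(t)^n\ra$ is normal in $\pi_1(N)$ and $t^n$ acts trivially on $H_1(E';\F_2)$. The associated covers satisfy
\[ \rk(\wti M)\ge b_1(E')\ge d\,(|\chi(F)|+1)\quad\text{and}\quad h(\wti N)\le d\,|\chi(F)|+3 .\]
Since $\eps|\chi(F)|<1$, this contradicts $(*_\eps)$ for large $d$.
\end{proof}

\section{Ranks and acylindrical surfaces}\label{sec:rank}

Let $W$ be a \emph{hyperbolic} 3-manifold, by which we mean that its interior has a complete hyperbolic metric of finite volume. We call a non-empty closed orientable incompressible surface $S$ in the interior of $W$ \emph{acylindrical} if its components carry no parabolic elements, and no non-trivial element of $\pi_1(W)$ stabilizes two different lifts of components of $S$ to the universal cover. This property passes to preimages in finite covers and to non-empty unions of components. By Thurston's hyperbolization theorem \cite{Mo84}, each component of $W$ cut along $S$ then has, after removal of its boundary tori, a complete hyperbolic metric of finite volume with compact totally geodesic boundary.

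Let $G$ be a group with a finite generating set $\mathcal S$, and let $\Omega$ be a finite transitive $G$-set. The \emph{Poincar\'e constant} of $\Omega$ is the least $\lambda\ge1$ such that for each $u\colon\Omega\to\Z$ there is a $\kappa\in\Z$ with
\[ \sum_{\omega\in\Omega}|u(\omega)-\kappa|\,\le\,\lambda\sum_{s\in\mathcal S}\sum_{\omega\in\Omega}|u(s\omega)-u(\omega)|.\]
This is essentially the inverse of the Cheeger constant of the Schreier graph. We use the same term for the corresponding finite cover.

\begin{theorem}\label{thm:iso}
Let $M$ be an aspherical 3-manifold with empty or toroidal boundary, let $W$ be a hyperbolic JSJ piece of $M$, and let $S\subset W$ be acylindrical. For each component $A$ of $W$ cut along $S$, fix a finite generating set of $\pi_1(A)$. There is a $c>0$ with the following property. If $\wti M\to M$ is a finite cover in which each component of the preimage of each $A$ has degree at least $D$ and Poincar\'e constant at most $\lambda$, then
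\[ \rk(\wti M)\,\ge\, c\,D/\lambda.\]
\end{theorem}

\subsection{Permutation modules over surface groups}
For a group $G$ and a left $\Q G$-module $L$ we put
\[\beta_i(L)=\dim_{\mathcal N(G)}\Tor_i^{\Q G}(\mathcal N(G),L).\]
The dimension is additive, and $\beta_i$ is unchanged by induction \cite[Chapter~6]{Lu02}. For a $G$-set $X$ we write $\beta_i(X)=\beta_i(\Q X)$. This is the sum over the orbits of the $i$-th $L^2$-Betti numbers of the stabilizers.

Let $\Pi$ be the fundamental group of a closed orientable surface of positive genus. Fix a bi-invariant order on $\Pi$. Let $\D=\Q((\Pi))$ be the Malcev--Neumann division ring of formal sums $\sum d_g\,g$ with well-ordered support. The division closure of $\Q\Pi$ in $\D$ is isomorphic to Linnell's division ring \cite{Li93,Hu70,JL20}. Hence $\beta_i(L)=\dim_\D\Tor_i^{\Q\Pi}(\D,L)$ for every $\Q\Pi$-module $L$.

For a non-empty $\Pi$-set $X$, let $I(X)$ be the kernel of the augmentation $\Q X\to\Q$. We call $X$ \emph{closed} if $1\otimes(x-y)\ne0$ in $\D\otimes_{\Q\Pi}I(X)$ for all distinct $x,y\in X$. Free $\Pi$-sets are closed. The next lemma is the analogue of the main theorem of \cite{Ja24}.

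\begin{lemma}\label{lem:closed}
If $X$ is closed, then $\beta_1(I(X))=0$.
\end{lemma}

\begin{proof}
Write $I=I(X)$. Let $\mathcal A$ be the set of functions $p\colon X\to\Q$ such that for all $x_1,x_2\in X$ the set
\[\{g\in\Pi\mid p(g^{-1}x_1)\ne p(g^{-1}x_2)\}\]
is well-ordered. A finite union of well-ordered sets is well-ordered, so $\mathcal A$ is a unital algebra under pointwise operations.

This algebra separates points. Indeed, given $x\ne y$, choose a $\D$-linear form $\ell$ on $\D\otimes_{\Q\Pi} I$ with $\ell(1\otimes(x-y))=1$. Let $p(x')$ be the coefficient of the identity in $\ell(1\otimes(x'-y))$. Then $p(g^{-1}x_1)-p(g^{-1}x_2)$ is the coefficient of $g$ in $\ell(1\otimes(x_1-x_2))$. So $p\in\mathcal A$, and $p(x)=1$, $p(y)=0$. We extend each $p\in\mathcal A$ linearly to $\Q X$. By interpolation, every non-zero $w\in I$ has $p(w)\ne0$ for some $p\in\mathcal A$.

Write $\Pi=\Phi\rtimes\la t\ra$, where $\Phi$ is free with basis $(s_i)$, and let $\mathcal E=\Q((\Phi))\subset\D$. Let $\Phi$ act on $\mathcal E\otimes_\Q I$ by $(d\otimes w)s=ds\otimes s^{-1}w$. Then
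\[\Tor_1^{\Q\Phi}(\mathcal E,I)=H_1(\Phi;\mathcal E\otimes_\Q I)\]
consists of the finitely supported families $(u_i)$ in $\mathcal E\otimes_\Q I$ with $\sum u_i(s_i-1)=0$. For $p\in\mathcal A$ put
\[\theta_p(d\otimes w)=\sum_{g\in\Phi}d_g\,p(gw)\,g .\]
The set of $g$ with $d_g\neq0$ is well-ordered, and the set of $g$ with $p(gw)\ne0$ is well-ordered for the opposite order. So the sum is finite, and $\theta_p\colon\mathcal E\otimes_\Q I\to\Q\Phi$ is a map of right $\Q\Phi$-modules. By the previous paragraph the maps $\theta_p$ have no common kernel. The elements $s_i-1$ are linearly independent over $\Q\Phi$, so $\sum u_i(s_i-1)=0$ gives $\theta_p(u_i)=0$ for all $p$ and $i$. Hence $\Tor_1^{\Q\Phi}(\mathcal E,I)=0$.

Finally, the subring $\mathcal R=\bigoplus_n\mathcal Et^n$ of $\D$ is isomorphic to $\mathcal E\otimes_{\Q\Phi}\Q\Pi$ as a right $\Q\Pi$-module. It is a skew Laurent polynomial ring over a division ring, so $\D$ is flat over it. Therefore
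\[\Tor_1^{\Q\Pi}(\D,I)\cong\D\otimes_{\mathcal R}\Tor_1^{\Q\Phi}(\mathcal E,I)=0.\qedhere\]
\end{proof}

\subsection{Folding}
A $G$-set has \emph{finite type} if it has finitely many orbits and finitely generated stabilizers. A quotient of such a set has finite type if and only if it is obtained by identifying finitely many pairs of points together with their translates. We write $\gamma(X)=\beta_1(X)-\beta_0(X)$. If $X\to\ol X$ is a surjection of $G$-sets and $L=\ker(\Q X\to\Q\ol X)$, then the long exact sequence gives
\begin{equation}\label{eq:gamma}
\gamma(\ol X)\,\le\,\gamma(X)+\beta_0(L)
\end{equation}
whenever the terms on the right are finite.

\begin{proposition}\label{prop:fold}
Let $G$ be a group with $r$ generators acting without inversions on a tree $T$. Assume that the edge set $E_T$ is non-empty, has finitely many orbits, and that its stabilizers are fundamental groups of closed orientable surfaces of positive genus. For each integer $k$ with $0\le k\le\beta_1(E_T)$ there is a $G$-graph $\Theta$, with vertex set $V$ and edge set $E$, and an equivariant map of graphs $\Theta\to T$ such that:
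\begin{enumerate}
\item $V$ has finite type and $\beta_1(V)\le r-1+k$;
\item if $E\to E_T$ factors through a $G$-set $X$, then $\beta_1(X)\ge k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Orient $T$ invariantly, and orient graphs over $T$ accordingly. Call a connected $G$-graph $\Theta$ with a surjective equivariant map to $T$ \emph{admissible} if $V$ and $E$ have finite type, the fiber $E_e$ over each $e\in E_T$ is a closed $G_e$-set, and
\[\gamma(V)-\gamma(E)\le r-1.\]

The module $J(E)=\ker(\Q E\to\Q E_T)$ is a direct sum of modules induced from the $I(E_e)$. If all fibers are closed, then $\beta_1(J(E))=0$ by Lemma~\ref{lem:closed}. Hence the map induced on $\Tor_1$ by $E\to E_T$ has kernel of dimension zero. This gives
\begin{equation}\label{eq:inj}
\beta_1(E)\le\beta_1(X)\quad\text{whenever $E\to E_T$ factors through $X$}.
\end{equation}
Since $\beta_0(E_T)=0$, it also gives
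\begin{equation}\label{eq:edge}
\gamma(E)=\beta_1(E_T)-\beta_0(J(E)).
\end{equation}
For connected $\Theta$ the sequence $\Q E\to\Q V\to\Q\to0$ is exact. As $G$ is infinite, we get $\beta_0(V)\le\beta_0(E)$. So an admissible graph has $\beta_1(V)\le r-1+\beta_1(E)$, and it suffices to find one with $\beta_1(E)=k$.

Map the Cayley graph of $G$ equivariantly to $T$, sending edges to edge paths of positive length that together meet every orbit of edges, and subdivide. The action on this graph is free, so it is admissible, with $\gamma(V)-\gamma(E)=r-1$ and $\beta_1(E)=0$.

Now let $\Theta$ be admissible and suppose that $\Theta\to T$ is not an isomorphism. Then it is not locally injective, so two distinct edges $e_1,e_2$ with a common endpoint have the same image $e$. We modify $\Theta$ in two steps.

First we fold: we identify $ge_1$ with $ge_2$ for all $g\in G$, together with their endpoints. This gives $\Theta'$. The kernel of $\Q V\to\Q V'$ is a cyclic module, so $\gamma(V')\le\gamma(V)+1$ by \eqref{eq:gamma}. We have $I(E'_e)=I(E_e)/\Q G_e(e_1-e_2)$. Since $E_e$ is closed, it follows that $\beta_0(J(E'))=\beta_0(J(E))-1$.

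Next we identify $x,y\in E'_e$ whenever $1\otimes(x-y)=0$ in $\D\otimes I(E'_e)$, and we identify translates and endpoints accordingly. This gives $\Theta''$. The map $\D\otimes I(E'_e)\to\D\otimes I(E''_e)$ is an isomorphism. Thus $E''_e$ is closed and $\beta_0(J(E''))=\beta_0(J(E'))$. Let $L$ be the kernel of $J(E')\to J(E'')$. Since $\beta_1(J(E''))=0$, the long exact sequence shows that $\beta_0(L)=0$. The kernel of $\Q V'\to\Q V''$ is the sum of the images of $L$ under the two endpoint maps, so it also has $\beta_0=0$. By \eqref{eq:gamma} and \eqref{eq:edge},
\[\gamma(V'')\le\gamma(V)+1\quad\text{and}\quad\gamma(E'')=\gamma(E)+1 .\]
By \eqref{eq:inj} the stabilizers in $E''$ are subgroups of surface groups with finite first $L^2$-Betti number, so they are finitely generated. Hence $E''$ arises from $E$ by finitely many identifications, and the same is then true of $V''$. We conclude that $\Theta''$ is admissible.

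Each such move lowers the non-negative integer $\beta_0(J(E))$ by one, so after finitely many moves we reach $T$. Since $\beta_0(E'')\le\beta_0(E)$, each move raises the integer $\beta_1(E)$ by at most one. It therefore takes the value $k$ along the way.
\end{proof}

\subsection{Convex cores}
For a space $Y$ let $b(Y)$ be the sum of the first $L^2$-Betti numbers of the fundamental groups of its components.

\begin{lemma}\label{lem:core}
Let $A$ be a complete hyperbolic 3-manifold of finite volume, possibly with cusps, with non-empty compact totally geodesic boundary. Fix a finite generating set $\mathcal S$ of $G=\pi_1(A)$. There is a $c>0$ with the following property. Let $\wti A\to A$ be a finite cover with Poincar\'e constant at most $\lambda$, and let $Y\to\wti A$ be a connected cover with finitely generated fundamental group. Then for some integer $\kappa\ge0$,
\[ |\,b(\partial Y)-\kappa\, b(\partial\wti A)\,|\,\le\, c\,\lambda\,\big(2b(Y)-b(\partial Y)\big).\]
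\end{lemma}

\begin{proof}
The universal cover $\what A$ is a convex subset of $\mathbb H^3$ bounded by planes. Put $G'=\pi_1(\wti A)$ and $\Gamma=\pi_1(Y)$. For a boundary plane $P$ let $\Gamma_P$ be its stabilizer in $\Gamma$. If $\Gamma$ is abelian, then $b(Y)=b(\partial Y)=0$ and we take $\kappa=0$. Otherwise let $K\subset\what A$ be the convex hull of the limit set of $\Gamma$. If $K$ is planar, then at most one $\Gamma_P$ is non-abelian, and that one equals $\Gamma$. So $b(\partial Y)\le b(Y)$, and again $\kappa=0$ works.

Assume that $K$ has interior. A finitely generated subgroup of a geometrically finite Kleinian group of infinite covolume is geometrically finite \cite[Proposition~7.1]{Mo84}. In particular $K/\Gamma\to\wti A$ is proper. The surface $\partial K/\Gamma$ is intrinsically hyperbolic \cite{EM87} and has Euler characteristic $2\chi(\Gamma)=-2b(Y)$, so its area is $4\pi b(Y)$. Let $\tau$ be the area of the part that lies in $\partial Y$, and let $v$ be the area of the rest. Each $K\cap P$ contains the convex hull of the limit set of $\Gamma_P$. By Gauss--Bonnet, $\tau\ge2\pi b(\partial Y)$. Thus the two summands on the left of
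\begin{equation}\label{eq:area}
\big(\tau-2\pi b(\partial Y)\big)+v\,=\,2\pi\big(2b(Y)-b(\partial Y)\big)
\end{equation}
are non-negative.

Let $u\colon\wti A\to\Z$ count preimages in $K/\Gamma$. Locally $u$ is a finite sum of indicator functions of convex bodies. So its total variation in the interior of $\wti A$ is at most $v$, its trace on $\partial\wti A$ is its restriction, and $\int_{\partial\wti A}u=\tau$. The area of $\partial\wti A$ is $2\pi b(\partial\wti A)$. In view of \eqref{eq:area} it is enough to find $\kappa\in\Z$ with
\begin{equation}\label{eq:trace}
\int_{\partial\wti A}|u-\kappa|\,\le\, c\,\lambda\, v ,
\end{equation}
since a negative $\kappa$ can be replaced by $0$.

Let $B$ be the intersection of $\what A$ with a closed ball so large that $B\cap\partial\what A$ maps onto $\partial A$, and that $B\cap sB$ has interior for all $s\in\mathcal S$. Regard $u$ as a $G'$-invariant function on $\what A$. For $\omega=gG'$ define $u_\omega$ on $B$ by $u_\omega(x)=u(g^{-1}x)$. Let $v_\omega$ be its variation in the interior of $B$, and let $\kappa_\omega\in\Z$ be a median. Then $\sum v_\omega\le cv$. The Poincar\'e and trace inequalities for functions of bounded variation on the fixed convex body $B$ \cite[Chapter~5]{EG92} give
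\[\int_B|u_\omega-\kappa_\omega|+\int_{B\cap\partial\what A}|u_\omega-\kappa_\omega|\,\le\, c\,v_\omega .\]
On $B\cap sB$ we have $u_{s\omega}(x)=u_\omega(s^{-1}x)$, so $|\kappa_{s\omega}-\kappa_\omega|\le c\,(v_\omega+v_{s\omega})$. By the definition of $\lambda$ there is a $\kappa\in\Z$ with $\sum|\kappa_\omega-\kappa|\le c\lambda v$. Summing the boundary integrals over $\omega$ gives \eqref{eq:trace}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}
Cut $\wti M$ along the preimage $\wti S$ of $S$ and along the preimages of the JSJ tori. Let $T$ be the Bass--Serre tree of this decomposition and put $r=\rk(\wti M)$. Let $\wti A_1,\dots,\wti A_s$ be the components lying over $W$, with their boundary tori removed. Put
\[a=\min_jb(\partial\wti A_j)\quad\text{and}\quad k=\lfloor a/4\rfloor.\]
The integer $a$ is even and at least $2D$, so $D-1\le2k\le a/2$. Also $k\le|\chi(\wti S)|=\beta_1(E_T)$.

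Take $\Theta$ as in Proposition~\ref{prop:fold}. The fibers of $V$ over the vertices of $T$ define a cover $Y$ of $\bigsqcup\wti A_j$. It has finitely many components, each with finitely generated fundamental group, and
\[b(Y)\le\beta_1(V)\le r-1+k.\]
Let $X_0$ be the set of pairs $(v,e)\in V\times E_T$ such that $v$ lies over the initial vertex of $e$, and define $X_1$ in the same way using terminal vertices. The map $E\to E_T$ factors through both sets. Edges coming from tori contribute nothing to $\beta_1$, and over the other edges $X_0$ and $X_1$ describe the restrictions of $Y$ to the two sides of $\wti S$. Hence
\[b(\partial Y)=\beta_1(X_0)+\beta_1(X_1)\ge2k.\]
It follows that
\[\big(2b(Y)-b(\partial Y)\big)+\big(b(\partial Y)-2k\big)\,\le\,2(r-1),\]
where the second summand is non-negative. By Lemma~\ref{lem:core} so is the first. Summing that lemma over the components of $Y$, we find integers $\kappa_j\ge0$ with
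\[\Big|\,2k-\sum_j\kappa_j\,b(\partial\wti A_j)\Big|\,\le\, c\,\lambda\,(r-1).\]
The sum is either $0$ or at least $a$. So the left side is at least $2k\ge D-1$, which proves the theorem.\qed

\section{Graph manifolds and $\pi_1$-epimorphisms}\label{sec:graph}

\subsection{Heisenberg groups}
Let $\Heis$ be $\Q^3$ with the product
\[(p,q,r)(p',q',r')=(p+p',\,q+q',\,r+r'+pq').\]
We identify its center with $\Q$. By a \emph{lattice} we mean a finitely generated non-abelian subgroup $H\subset\Heis$. It has generators $a,b,z$, where $z$ generates the center of $H$, the quotient $H/\la z\ra$ is free abelian on $a,b$, and $[a,b]$ is a positive power of $z$. If $m$ divides $n^2$, then
\[H(n,m)=\la a^n,b^n,z^m\ra\]
has index $n^2m$ in $H$. It is subnormal because $H$ is nilpotent. Given an epimorphism $\pi_1(X)\to H$, we denote the corresponding cover by $X(n,m)$.

\begin{lemma}\label{lem:poincare}
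Let $H'\subset H$ be a non-abelian subgroup with a fixed finite generating set. There is a $c>0$ such that for all $n$, each orbit $\Omega$ of $H'$ on $H/H(n,n^2)$ has at least $n^4/c$ points and Poincar\'e constant at most $cn$.
\end{lemma}

\begin{proof}
The index $l$ of $H'$ is finite, so $|\Omega|\ge n^4/l$. Let $a',b',z'$ be generators of $H'$ as above. The element $z'^{\,n^2}$ acts trivially on $\Omega$. If $g\in H'$ and $\omega\in\Omega$, then $g^n\omega=z^j\omega$ for some $j$, and so $g^{ln}\omega=z^{jl}\omega\in\la z'\ra\omega$. Consequently, for each $\omega$, the points
\[a'^{\,i}\,b'^{\,j}\,z'^{\,k}\,\omega\qquad(0\le i,j<ln,\quad 0\le k<n^2)\]
cover $\Omega$ with constant multiplicity. These group elements have word length at most $cn$, because $[a'^{\,i},b'^{\,j}]=[a',b']^{ij}$. Averaging over them, we get for each function $u$
\[\frac1{|\Omega|}\sum_{\omega,\omega'}|u(\omega)-u(\omega')|\,\le\, cn\sum_{s,\omega}|u(s\omega)-u(\omega)|.\]
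So $\kappa=u(\omega')$ works for some $\omega'$.
\end{proof}

\subsection{Heegaard genera of covers of graph manifolds}\label{sec:vertical}
Let $N$ be a closed aspherical graph manifold that is not covered by a torus bundle. It is well known that $N$ has a finite regular cover whose JSJ pieces are circle bundles over orientable surfaces of arbitrarily large genus (see \cite{LW93,AFW15}). We pass to such a cover. If it is a single circle bundle, we cut it along a non-separating vertical torus. Thus $N$ is glued from pieces $N_v=F_v\times S^1$, where $F_v$ has boundary and genus $g_v\ge7$. On each gluing torus the two oriented fibers are equal or linearly independent.

Let $U$ be the space of homomorphisms $\pi_1(N)\to\Q$ that vanish on all gluing tori, and hence on all fibers. We call a homomorphism $\psi\colon\pi_1(N)\to\Heis$ \emph{vertical} if its image is non-abelian, every gluing torus is mapped into the center, and every fiber has non-trivial image. The first two coordinates of $\psi$ then lie in $U$. For $\alpha\in U$ the product $\psi\cdot(0,0,\alpha)$ is again vertical.

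\begin{lemma}\label{lem:vertical}
Let $\xi_0,\eta_0\in U$ be linearly independent and let $y_1,y_2\in\pi_1(N)$. There is a vertical homomorphism whose first two coordinates agree with $\xi_0,\eta_0$ on $y_1$ and $y_2$.
\end{lemma}

\begin{proof}
On each gluing torus choose a homomorphism to the center $\Q$ that takes the value $1$ on both fibers. Let $\ol F_v$ be $F_v$ capped off with disks, and let $\omega_v$ be the pull-back to $U$ of the cup product pairing on $H^1(\ol F_v;\Q)$. In the usual presentation of $\pi_1(N_v)$ the fiber is central, and the only other relation is $\prod[a_i,b_i]\prod c_j=1$. So a pair $\xi,\eta\in U$ lifts to a homomorphism $\pi_1(N_v)\to\Heis$ with the chosen boundary values exactly when $\omega_v(\xi,\eta)=e_v$, where $e_v$ is minus the sum of the values on the $c_j$. The edge groups have central image, so these lifts combine to a lift on $\pi_1(N)$, with arbitrary lifts on the stable letters.

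Choose $y_3,y_4$ on which $\xi_0,\eta_0$ are linearly independent. Choose a splitting of the surjection $U\to\bigoplus H^1(\ol F_v;\Q)$. In the summand $H^1(\ol F_v;\Q)$, consider the classes that vanish on $y_1,\dots,y_4$ and are $\omega_v$-orthogonal to $\xi_0$ and $\eta_0$. They form a subspace of dimension at least $2g_v-6>g_v$, which is therefore not isotropic. Adding suitable classes from these subspaces to $\xi_0$ and $\eta_0$, we achieve $\omega_v(\xi,\eta)=e_v$ for all $v$. The resulting $\xi,\eta$ are still independent, so the lift has non-abelian image.
\end{proof}

Let $\psi$ be vertical with image $H$, and let $z^{x_v}$ be the image of the fiber of $N_v$. We put
\[x(\psi)=\sum_v|x_v|\cdot|\chi(F_v)|.\]

\begin{lemma}\label{lem:upper}
There is a $c>0$ such that $h(N(n,m))\le x(\psi)\,n^2+cn$ whenever $m$ divides $n^2$.
\end{lemma}

\begin{proof}
Let $\alpha\colon H\to\Z$ be the exponent of $a$. The class $\alpha\circ\psi$ lies in $U$, so it is dual to a union of disjoint incompressible vertical tori. Take one copy of this union in the $n$-fold cyclic cover dual to $\alpha\circ\psi$, and let $T$ be its preimage in $N(n,m)$. The cover $N(n,m)$ has degree $nm$ over the cyclic cover, and a fiber of $N_v$ lifts with degree at least $m/|x_v|$. So $T$ has at most $cn$ components.

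Let $X$ be a component of $N(n,m)$ cut along $T$. Then $\psi$ maps $\pi_1(X)$ into $H(n,m)\cap\ker(\alpha)=\la b^n,z^m\ra\cong\Z^2$. The exponent of $z^m$ defines a class in $H^1(X;\Z)$. On a fiber that covers the fiber of $N_v$ with degree $d$ it takes the non-zero value $dx_v/m$. So this class is represented by a fibration transverse to the Seifert fibers \cite[Theorem~4.2]{EN85}. The part of $N(n,m)$ over $N_v$ contributes $(n^2m)\,|x_v|\,\chi(F_v)/m$ to the Euler characteristic of the fiber surfaces. Summed over all $X$, that Euler characteristic is thus $-x(\psi)n^2$. There are at most $cn$ components $X$, so \eqref{eq:h} gives $\sum h(X)\le x(\psi)n^2+cn$. Regluing along a torus adds a single 1-handle and some handles of higher index, and the lemma follows.
\end{proof}

\subsection{Lower bounds for the rank}
We start with two lemmas on surfaces.

\begin{lemma}\label{lem:lifts}
Let $S$ be a connected closed orientable incompressible surface in a 3-manifold $X$, with $\pi_1(S)$ separable. Assume that $\pi_1(S)$ has infinite index in the group of the complementary component on one side, and index at least two on the other. Then there is a finite cover $X'$ such that in every finite cover of $X'$ the number $e$ of lifts of $S$ is at least $12$, and their dual classes span a space of dimension at least $e/4$.
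\end{lemma}

\begin{proof}
By separability there is a finite regular cover in whose dual graph the vertices over the first side have valence at least $12$, and all vertices have valence at least $2$. This persists in further covers. The dual graph then has at most $e/12+e/2$ vertices, so its first Betti number is at least $e/4$.
\end{proof}

\begin{lemma}\label{lem:surface}
Let $W$ be hyperbolic and let $\psi\colon\pi_1(W)\to\Heis$ have non-abelian image. Some finite cover of $W$ contains an acylindrical surface such that the group of each complementary component has non-abelian image.
\end{lemma}

\begin{proof}
The group $\pi_1(W)$ contains a closed orientable quasi-Fuchsian surface subgroup without parabolics \cite{KM12,MZ08,BC15}, and this subgroup is separable \cite{Ag13,Wi21}. So in a finite cover a neighborhood $S\times I$ of its convex core embeds. Different lifts of $S$ then have disjoint convex hulls, so $S$ is acylindrical.

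Let $\xi,\eta$ be the first two coordinates of $\psi$. By Lemma~\ref{lem:lifts}, in a further finite cover some lift $S_1$ of $S$ has a dual class $\phi$ outside the span of $\xi$ and $\eta$. In particular $S_1$ is non-separating, and $\xi,\eta$ are linearly independent on $\ker(\phi)$. So $\ker(\phi)$ contains two elements whose images do not commute. In a cyclic cover of large degree dual to $\phi$, loops representing them miss some lift of $S_1$. This lift is acylindrical and has connected complement.
\end{proof}

Now let $M$ be an aspherical 3-manifold with empty or toroidal boundary, and let $\psi\colon\pi_1(M)\to H$ be an epimorphism onto a lattice. A cohomology class is called fibered if it is a non-zero multiple of the class of a fibration.

\begin{proposition}\label{prop:lower}
Suppose that $M$ has a JSJ piece $W$ of one of the following kinds.
\begin{enumerate}
\item[(a)] $W$ is hyperbolic and $\psi(\pi_1(W))$ is non-abelian.
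\item[(b)] $W$ is Seifert fibered with hyperbolic base orbifold, and $\psi$ kills the fiber.
\item[(c)] $W$ is hyperbolic, $\psi(\pi_1(W))\subset\la z\ra$, and the resulting class in $H^1(W;\Z)$ is not fibered.
\end{enumerate}
Then there is a $c>0$ with $\rk(M(n,n^2))\ge cn^3$ for all large $n$.
\end{proposition}

\begin{proof}
Given a finite cover $M'\to M$, let $M'_n\to M'$ be the pull-back of $M(n,n^2)$. It has degree $n^4$ and may be disconnected. The ranks of its components add up to at most $[M':M]\rk(M(n,n^2))$. So it suffices to bound this sum, or $b_1(M'_n)$, for one fixed $M'$.

We use two facts. First, for each finite cover of $W$ there is a finite cover $M'$ of $M$ with a piece $W'$ that covers the given one \cite[Theorem~A]{WZ10}; see also \cite{AFW15}. Second, if $Z\subset M'_n$ is a submanifold of codimension zero whose boundary consists of $t$ tori, then
\begin{equation}\label{eq:half}
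b_1(M'_n)\ge b_1(Z)-t.
\end{equation}
Indeed, the image of $H^1(Z,\partial Z;\Q)\to H^1(Z;\Q)$ has dimension $b_1(Z)-t$, and these classes extend by zero.

(a) The conclusion of Lemma~\ref{lem:surface} passes to finite covers, so we can arrange that it holds for $W'$. Apply Theorem~\ref{thm:iso} to $M'$ and a component of $M'_n$. By Lemma~\ref{lem:poincare} we can take $D\ge n^4/c$ and $\lambda\le cn$.

(b) We arrange that $W'$ is a circle bundle over an orientable surface of genus at least two. Its preimage $Z$ in $M'_n$ is a circle bundle over an $n^4$-fold cover of that surface, whose components have total genus at least $n^4$. By \eqref{eq:half}, $b_1(M'_n)\ge2n^4$.

(c) Here $W\ne M$, because $H$ is not abelian. Suppose first that $\psi$ kills a boundary torus $T$ of $W$. If $T\subset\partial M$, then $M(n,n^2)$ has at least $n^4$ boundary tori, so its first Betti number is at least $n^4$. Otherwise $T$ is a JSJ torus. Its group is separable \cite{Ha01}, and we choose $M'$ by Lemma~\ref{lem:lifts}. Then $T$ has at least $n^4$ lifts to $M'_n$, so $b_1(M'_n)\ge n^4/4$.

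Suppose now that $\psi$ kills no boundary torus of $W$. In particular the class is non-zero. The vanishing theorem of Friedl and Vidussi \cite{FV13} says that a non-fibered class has a finite cover for which $H_1(\,\cdot\,;\Q[z^{\pm1}])$ has positive rank. By transfer this persists in finite covers, so we can arrange that it holds for $W'$. As a $\la z\ra$-set, $H/H(n,n^2)$ consists of $n^2$ copies of $\Z/n^2$. So the preimage $Z$ of $W'$ satisfies $b_1(Z)\ge n^4$, and it has at most $cn^2$ boundary tori. Now apply \eqref{eq:half}.
\end{proof}

\subsection{Homomorphisms that are fibered on all pieces}
We keep $M$ and $\psi$ as above. We say that $\psi$ is \emph{fibered on a piece} $W$ in either of two situations:
\begin{enumerate}
\item $W$ is hyperbolic, $\psi(\pi_1(W))\subset\la z\ra$, and the resulting class is fibered;
\item $W$ is Seifert fibered, and the regular fiber is mapped to a non-trivial power of $z$.
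\end{enumerate}
In both situations every boundary torus of $W$ contains an element with non-trivial central image.

Let $R=\F_2[H]$, and for $m\ge1$ put
\[\ol R=R/(z^m-1),\qquad\Lambda=\F_2[H(m,m)/\la z^m\ra]\cong\F_2[\Z^2].\]
Then $\Lambda$ is central in $\ol R$, and $\ol R$ is free of rank $m^3$ over $\Lambda$. Note that $H_1(M;R)=H_1(\ker(\psi);\F_2)$.

\begin{lemma}\label{lem:module}
Suppose that $M$ is cut along incompressible tori into pieces on each of which $\psi$ is fibered. Then $\ker(\psi)$ is free. Moreover, for all sufficiently divisible $m$:
\begin{enumerate}
\item $z^m-1$ annihilates the homology with coefficients in $R$ of $M$, of the pieces and of the tori;
\item $H_1(M;R)$ is torsion-free over $\Lambda$ and embeds in $H_1(M;\ol R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fiber of a Seifert piece is central in the group of that piece, because its image is not conjugate to its inverse. Central elements act trivially on group homology. So a power of $z$ acts trivially on the homology of each Seifert piece and each torus. For a hyperbolic piece $W$, the module $H_*(W;R)$ is induced from the finite module $H_*(W;\F_2[z^{\pm1}])$, so the same holds. If $z^{m_0}-1$ annihilates all these modules, then by Mayer--Vietoris $(z^{m_0}-1)^2=z^{2m_0}-1$ annihilates $H_*(M;R)$. This proves (1).

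Let $B$ be $R$ or $\ol R$. We claim that $H_2(M;B)$ embeds in a product of copies of $B$. If $\partial M\ne\emptyset$ this is clear, as $M$ is homotopy equivalent to a 2-complex. If $M$ is closed, then $H_2(M;B)\cong H^1(M;B)$ up to the standard involution. Write $B=\F_2[\ol H]$, and let $L$ be the kernel of $\pi_1(M)\to\ol H$. The group $\ol H$ is one-ended, so $H^1(\ol H;B)=0$. Hence restriction embeds $H^1(M;B)$ in $\Hom_{\ol H}(H_1(L),B)$, which proves the claim.

Since $R$ is a domain, the claim and (1) give $H_2(M;R)=0$. Multiplication by $z^m-1$ on $R$ now yields the exact sequence
\[0\to H_2(M;\ol R)\to H_1(M;R)\xrightarrow{\,0\,}H_1(M;R)\to H_1(M;\ol R).\]
Together with the claim for $\ol R$, this proves (2).

Consider the cover of $M$ with group $\ker(\psi)$. Each component over a piece has the form $\Sigma\times\R$ for a surface $\Sigma$, with boundary $\partial\Sigma\times\R$. For a hyperbolic piece, $\Sigma$ is the fiber surface. For a Seifert piece $W$, the torsion-free group $\ker(\psi)\cap\pi_1(W)$ injects into the group of the base orbifold, and $\Sigma$ is the corresponding cover of the base. Gluing these surfaces along their boundary circles and lines, we see that the cover is homotopy equivalent to a connected surface. That surface is not closed, because $H_2(M;R)=0$. So $\ker(\psi)$ is free.
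\end{proof}

\begin{proposition}\label{prop:gap}
Let $N$ be as in Section~\ref{sec:vertical} and let $\psi$ be vertical. Let $M$ be aspherical with empty or toroidal boundary, and let $\varphi\colon\pi_1(M)\to\pi_1(N)$ be a non-injective epimorphism such that $\psi\circ\varphi$ is fibered on every JSJ piece of $M$. Then there is an $m$ such that for all odd $n$,
\[\rk(M(mn,m))\,\ge\,(x(\psi)+1)(mn)^2.\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:module} applies to both $M$ and $N$. Choose $m$ suitable for both and divisible by all $x_v$. For a module over $\ol R$ we write $\rho$ for its rank over $\Lambda$.

The chain complex $C_*(N_v;R)$ is the mapping cone of $z^{x_v}-1$ on $C_*(F_v;R)$. So it has the homology of $C_*(F_v;R/(z^{x_v}-1))$, and
\[\sum_i(-1)^i\rho(H_i(N_v;R))=\chi(F_v)\,|x_v|\,m^2.\]
In the same way the gluing tori contribute zero. Since $H_3(N;R)=0$, Mayer--Vietoris gives $\rho(H_1(N;R))\ge x(\psi)\,m^2$.

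The map $\ker(\psi\circ\varphi)\to\ker(\psi)$ is a non-injective epimorphism of free groups. If it induced an isomorphism on $H_1(\,\cdot\,;\F_2)$, then by Stallings' theorem \cite{St65} its kernel would lie in every term of the mod $2$ lower central series. This is impossible in a free group. So the surjection $H_1(M;R)\to H_1(N;R)$ has a non-zero kernel $\mathcal K$.

Choose a non-zero $w\in\mathcal K$ that is annihilated by an irreducible factor $q$ of $z^m-1$. The ring $R/(q)$ is a twisted group ring of $\Z^2$ over a field, so it is a domain. It is free of finite rank at least $m^2$ over $\Lambda$. After inverting the non-zero elements of $\Lambda$ it therefore becomes a division algebra of dimension at least $m^2$. The element $w$ survives this localization by Lemma~\ref{lem:module}(2). Hence $\rho(\mathcal K)\ge m^2$, and
\[\rho(H_1(M;\ol R))\,\ge\,\rho(H_1(M;R))\,\ge\,(x(\psi)+1)\,m^2 .\]

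The $\F_2$-homology of $M(mn,m)$ is that of $C_*(M;\ol R)\otimes_\Lambda\F_2[(\Z/n)^2]$. For odd $n$ this complex splits, over an algebraic closure of $\F_2$, into $n^2$ specializations of the finite free $\Lambda$-complex $C_*(M;\ol R)$. Specialization does not increase the rank of a matrix. So
\[\dim H_1(M(mn,m);\F_2)\ge n^2\rho(H_1(M;\ol R)),\]
and the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}
If $N$ is not a closed graph manifold, then it is virtually fibered by the work of Agol, Przytycki--Wise and Wise \cite{Ag13,PW18,Wi21}; see \cite{AFW15}. By Proposition~\ref{prop:fibered} we may therefore assume that $N$ is as in Section~\ref{sec:vertical}. Fix a vertical homomorphism $\psi_0$ and put
\[\eps=\frac1{x(\psi_0)+1}.\]
Let $\varphi\colon\pi_1(M)\to\pi_1(N)$ be an epimorphism satisfying $(*_\eps)$. By Lemma~\ref{lem:upper}, every vertical $\psi$ has
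\[h(N(n,n^2))=O(n^2),\quad\text{and hence}\quad\rk(M(n,n^2))=O(n^2).\]
By Lemma~\ref{lem:reduce} we may assume that $M$ is aspherical with empty or toroidal boundary. Moreover, there is no vertical $\psi$ for which $\psi\circ\varphi$ satisfies (a), (b) or (c) of Proposition~\ref{prop:lower}.

The group $\pi_1(M)$ is not virtually solvable. So each JSJ piece of $M$ is hyperbolic, or Seifert fibered with hyperbolic base, or a twisted $I$-bundle over the Klein bottle adjacent to a piece of one of the first two types. For a hyperbolic piece $W$ let $P_W=\pi_1(W)$. For a piece of the second type let $P_W$ be the subgroup generated by the fiber.

We claim that the pull-back map $U\to\Hom(P_W,\Q)$ is zero for all such $W$. Suppose that it has rank at least two. Then $W$ is hyperbolic, and Lemma~\ref{lem:vertical} gives a vertical $\psi$ for which $\psi(\varphi(P_W))$ is non-abelian. This is case (a), which we have excluded.

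Suppose that it has rank one. Its kernel is then the annihilator of a single element of $\varphi(P_W)$. So Lemma~\ref{lem:vertical} gives a vertical $\psi$ such that $\psi\circ\varphi$ restricts on $P_W$ to a homomorphism $\beta$ into the center. Choose a class in $U$ with non-zero restriction $\alpha$ to $P_W$. Multiplying $\psi$ by rational multiples of this class, we realize every $\beta+q\alpha$ with $q\in\Q$ by a vertical homomorphism. If $W$ is Seifert fibered, then one of these is zero, which is case (b).

If $W$ is hyperbolic, then the exclusion of (c) means that every $\beta+q\alpha$ is fibered. By \cite{Th86}, the fibered rational classes are the rational points of the open cones over certain top-dimensional faces of the Thurston norm ball, which is a rational polytope. A rational line can leave such a cone only at a rational point, so the whole line $\beta+\R\alpha$ lies in one cone. The norm is then affine and non-negative on this line, hence constant. So $\alpha$ has norm zero, which is impossible for hyperbolic $W$. This proves the claim.

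By the claim, $\psi_0\circ\varphi$ maps each $P_W$ into the center. As (b) and (c) are excluded, it is fibered on all pieces of the first two types. Consider a twisted $I$-bundle, with group $\la s,u\mid sus^{-1}=u^{-1}\ra$. In $\Heis$ only the identity is conjugate to its inverse, so $u$ has trivial image. The boundary torus $\la s^2,u\ra$ also bounds a piece of one of the first two types, so it contains an element with non-trivial central image. Hence $s^2$ has non-trivial central image. It is the regular fiber of a Seifert fibration of the piece, so $\psi_0\circ\varphi$ is fibered on this piece as well.

If $\varphi$ were not injective, then Proposition~\ref{prop:gap}, Lemma~\ref{lem:upper} and $(*_\eps)$ would give
\[(x(\psi_0)+1)(mn)^2\,\le\,(1+\eps)\big(x(\psi_0)(mn)^2+cmn\big)+C\]
for some $m$ and all odd $n$. This is false for large $n$, because $\eps\,x(\psi_0)<1$. So $\varphi$ is an isomorphism.\qed

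\subsection{Proof of Corollary~\ref{cor}}
Only the case of a closed graph manifold $N$ remains. Either hypothesis of Theorem~\ref{thm:bf} implies $(*_\eps)$ for every $\eps>0$, so $f_*$ is an isomorphism by Theorem~\ref{mainthm}. Since $f$ is proper, $M$ is closed. A map between closed aspherical 3-manifolds that induces an isomorphism of fundamental groups is homotopic to a homeomorphism \cite[Section~2.1]{AFW15}.\qed

\section{Examples}\label{sec:examples}

We conclude by showing that the restrictions in Theorem~\ref{mainthm} are needed. Let $\Sigma_g$ be the closed orientable surface of genus $g\ge2$.

\begin{enumerate}
\item Pinching a handle gives a degree-one map from $M=\Sigma_{g+1}\times S^1$ to $N=\Sigma_g\times S^1$. If $\wti N$ has degree $d$ on the base, then
\[h(\wti N)=(2g-2)d+3\quad\text{and}\quad\rk(\wti M)=2gd+3.\]
So $(*_\eps)$ holds with $\eps=1/(g-1)$, and no $\eps$ works for all $N$. For this $N$ the proof of Proposition~\ref{prop:fibered} works with any $\eps<1/(2g-2)$, which is optimal up to a factor of two.
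\item The fundamental group of each of the three excluded manifolds is a proper quotient of the group of a closed flat 3-manifold $M$. All finite covers of such an $M$ have rank at most three.
\item Let $N=\Sigma_g\times I$, or let $N$ be a connected sum of at least two copies of $S^1\times S^2$. In both cases $\pi_1(N)$ is the group of a compact orientable surface $F$. The projection $\pi_1(F\times S^1)\to\pi_1(N)$ is not injective, yet $\rk(\wti M)=h(\wti N)+1$ for every finite cover.
\end{enumerate}

In the last example the ranks differ by exactly one. So it leaves open the following question, which our methods do not answer when $N$ is reducible or has a boundary component of higher genus.

\begin{question}
Let $\varphi\colon\pi_1(M)\to\pi_1(N)$ be an epimorphism between the groups of arbitrary 3-manifolds, and suppose that $\rk(\wti M)=\rk(\wti N)$ for all finite covers $\wti N$. Must $\varphi$ be injective?
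\end{question}

\end{document}
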